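\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,esint}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[Local boundedness without iteration]
{Local boundedness for mixed local and nonlocal quasilinear parabolic equations without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local boundedness theorems of Garain and Kinnunen for mixed local and nonlocal parabolic equations of $p$-Laplace type. The subsolution is truncated at a level which blows up at the boundary of a fixed cylinder. One energy estimate and a differential inequality then give the bound, with no iteration. The argument covers all $1<p<\infty$, needs less integrability of the source, and dispenses with the approximation hypothesis in the subcritical range. Semicontinuity of subsolutions and supersolutions is a direct consequence.
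\end{abstract}

\maketitle

\section{Introduction}
This note concerns upper bounds for weak subsolutions $u:\R^N\times(0,T)\to\R$ of
\begin{equation}\label{eq}
\partial_tu+\mathcal Lu-\operatorname{div}\mathcal B(x,t,u,\nabla u)=g(x,t,u)\quad\text{in }\Om\times(0,T).
\end{equation}
Here $\Om\subset\R^N$ is a bounded domain, $N\ge2$, and
\[
\mathcal Lu(x,t)=\mathrm{P.V.}\int_{\R^N}\mathcal A\big(x,y,t,u(x,t),u(y,t)\big)K(x,y,t)\,dy.
\]
Throughout, $1<p<\infty$ and $0<s<1$. The kernel $K$ is measurable, and $\mathcal A$, $\mathcal B$, $g$ are Carath\'eodory functions. For positive constants $C_1,C_2,C_3,\Lambda$ we require
\begin{gather}
\mathcal A(x,y,t,a_1,a_2)(a_1-a_2)\ge0,\qquad |\mathcal A(x,y,t,a_1,a_2)|\le C_1|a_1-a_2|^{p-1},\label{A}\\
0\le K(x,y,t)\le\Lambda|x-y|^{-N-ps},\label{K}\\
\mathcal B(x,t,a,\zeta)\cdot\zeta\ge C_2|\zeta|^p,\qquad|\mathcal B(x,t,a,\zeta)|\le C_3|\zeta|^{p-1}.\label{B}
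\end{gather}
The source is subject to
\begin{equation}\label{g}
|g(x,t,a)|\le\alpha|a|^{l-1}+|h(x,t)|,
\end{equation}
where $\alpha\ge0$, $1<l\le\max\{2,p(1+\frac2N)\}$ and $h\in L^{l'}_\loc(\Om\times(0,T))$. These conditions follow from those imposed by Garain-Kinnunen \cite{GK}. The model case is
\begin{equation}\label{model}
\partial_tu+(-\Delta_p)^su-\Delta_pu=0,
\end{equation}
and $\Delta_p$ may be replaced, for instance, by a Finsler $p$-Laplace operator.

We briefly review earlier work. Sup estimates for local equations of $p$-Laplace type are treated in DiBenedetto \cite{Dibe}. In the nonlocal case, estimates with a tail were obtained by Di Castro-Kuusi-Palatucci \cite{DKP} for elliptic equations, and by Str\"omqvist \cite{Str} and Ding-Zhang-Zhou \cite{DZZ} for parabolic ones. Kassmann-Weidner \cite{KW} and Kumagai-Wang-Zhang \cite{KWZ} later allowed tails that are only integrable in time, an extension which we do not pursue. For mixed equations, local boundedness is due to Fang-Shang-Zhang \cite{FSZ} in the case \eqref{model} and to Garain-Kinnunen \cite{GK} in the case \eqref{eq}. Both proofs run De Giorgi's iteration over sequences of cylinders, cutoff functions and levels, and this scheme remains in use for mixed equations, see Junquera-Del Pezzo \cite{JD}. When $p\le\frac{2N}{N+2}$, the papers \cite{FSZ,GK} add a second iteration and assume that $u$ is a limit of bounded subsolutions. In the purely nonlocal and purely local settings, estimates without this assumption appear in \cite{KWZ} and in B\"ogelein-Duzaar-Gianazza-Liao \cite{BDGL}, again by iteration.

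Our aim is to prove the local boundedness theorems \cite[Theorems 3.1 and 3.2]{GK} without any iteration (Theorems \ref{thm1} and \ref{thm2}). We fix one cutoff function $\eta$ and test the equation with
\[
\eta^p(u-k\eta^{-\beta})_+,
\]
where $\beta$ is large. On the set where this function is positive we have $\eta^{-\beta}<u/k$, so every loss of a power of $\eta$ can be paid for with a power of $u/k$. As a result, the cylinder never has to shrink, and the whole nonlocal term, tail included, is bounded below by a term of order zero. The energy estimate becomes a differential inequality in the single variable $k$, which forces the set $\{\eta^\beta u>k\}$ to be null at an explicit level. Apart from elementary facts, we use only two Sobolev embeddings.

The individual devices have precedents. Concluding by a differential inequality in the level is classical for global bounds, see Hartman-Stampacchia \cite{HS} and Ladyzhenskaya-Ural'tseva \cite[Chapter 2, Lemma 5.1]{LU}. Tilli \cite{Til} used a differential inequality in place of iteration in the local theory of elliptic equations. Multiplication by a high power of a cutoff function occurs in Gilbarg-Trudinger \cite[Theorem 9.20]{GT}. Nonconstant levels are used for nonlocal equations by Caffarelli-Chan-Vasseur \cite{CCV} and in \cite{KW,KWZ}. We handle the time derivative by convexity, as in Alt-Luckhaus \cite{AL}. What we add is the level set inequality of Lemma \ref{energy} and the resulting proofs.

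Section 2 contains the definitions and the differential inequality. The boundedness theorems are proved in Section 3. In Section 4 we deduce the semicontinuity theorems \cite[Theorems 4.1 and 4.2]{GK}. The results of \cite{GK} on the pointwise behavior of the semicontinuous representatives are not revisited.

\section{Functional setting and auxiliary results}

\subsection{Notation}
We write $a_+=\max\{a,0\}$, $\Om_T=\Om\times(0,T)$ and $\Q_r(x_0,t_0)=B_r(x_0)\times(t_0-r^p,t_0+r^p)$. A prime on an exponent indicates the H\"older conjugate, $\chi_E$ is the characteristic function of $E$, and $\fint$ is an average. By the \emph{data} we mean $N,p,s,\Lambda,C_1,C_2,C_3$. Constants denoted by $C$ may change between occurrences. Two exponents are fixed once and for all:
\[
q=p\Big(1+\frac2N\Big)\quad\text{and}\quad\xi=1+\frac pN.
\]

\subsection{Sobolev spaces}
Functions in $W^{1,p}_0$ are extended by zero. For a smooth bounded open set $U$, the space $W^{1,p}(U)$ embeds continuously in $W^{s,p}(U)$, see \cite[Proposition 2.2]{DPV}. The tail space $L^{p-1}_{ps}(\R^N)$ consists of the measurable $f$ with $\int_{\R^N}|f(y)|^{p-1}(1+|y|^{N+ps})^{-1}\,dy<\infty$. As in \cite{GK}, for a time interval $I$ we put
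\[
\mathrm{Tail}_\infty(u;x_0,r,I)=\bigg(r^p\esssup_{t\in I}\int_{\R^N\setminus B_r(x_0)}\frac{|u(y,t)|^{p-1}}{|y-x_0|^{N+ps}}\,dy\bigg)^{\frac1{p-1}}.
\]

\begin{Definition}\label{def}
A function
\[
u\in L^p_\loc\big(0,T;W^{1,p}_\loc(\Om)\big)\cap C_\loc\big(0,T;L^2_\loc(\Om)\big)\cap L^\infty_\loc\big(0,T;L^{p-1}_{ps}(\R^N)\big)
\]
is a weak subsolution of \eqref{eq} if
\begin{equation}\label{weak}
-\int_{t_1}^{t_2}\int_{U}u\,\partial_t\phi\,dx\,dt+\mathcal E(\phi)\le0
\end{equation}
whenever $U\times(t_1,t_2)\Subset\Om_T$ and $\phi\in L^p(t_1,t_2;W^{1,p}_0(U))\cap W^{1,2}(t_1,t_2;L^2(U))$ is nonnegative and vanishes at $t_1$ and $t_2$. Here
\begin{align*}
\mathcal E(\phi)&=\int_{t_1}^{t_2}\int_{\R^N}\int_{\R^N}\mathcal A\big(x,y,t,u(x,t),u(y,t)\big)\big(\phi(x,t)-\phi(y,t)\big)K(x,y,t)\,dx\,dy\,dt\\
&\quad+\int_{t_1}^{t_2}\int_U\big(\mathcal B(x,t,u,\nabla u)\cdot\nabla\phi-g(x,t,u)\phi\big)\,dx\,dt.
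\end{align*}
For a weak supersolution the inequality \eqref{weak} is reversed.
\end{Definition}

Subsolutions and supersolutions in the sense of \cite{GK} satisfy this definition.

\begin{Remark}\label{cont}
Lemma \ref{sob} below, applied to $u$ times a cutoff function, gives $u\in L^q_\loc(\Om_T)$. Hence $u\in L^l_\loc(\Om_T)$ and $g(\cdot,\cdot,u)\in L^{l'}_\loc(\Om_T)$. It follows that $\mathcal E$ is a bounded linear functional on $L^p(t_1,t_2;W^{1,p}_0(U))\cap L^l(U\times(t_1,t_2))$. To see this for the nonlocal term, take a smooth $U'$ with $U\Subset U'\Subset\Om$. On $U'\times U'$, use H\"older's inequality and $W^{1,p}(U')\subset W^{s,p}(U')$. The remaining pairs stay away from the diagonal, and by the tail condition they contribute at most $C\iint|\phi|(1+|u|^{p-1})\,dx\,dt$, with $C$ independent of $\phi$.
\end{Remark}

\subsection{Auxiliary results}
The parabolic Sobolev inequality is taken from \cite[Chapter I, Proposition 3.1]{Dibe}.

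\begin{Lemma}\label{sob}
Let $B$ be a ball, $I$ a bounded interval and $w\in L^p(I;W^{1,p}_0(B))\cap L^\infty(I;L^2(B))$. Then
\[
\int_I\int_B|w|^q\,dx\,dt\le C(N,p)\bigg(\int_I\int_B|\nabla w|^p\,dx\,dt\bigg)\bigg(\esssup_{t\in I}\int_Bw^2\,dx\bigg)^{\frac pN}.
\]
\end{Lemma}

The next lemma is a variant of the classical one in \cite{HS,LU}.

\begin{Lemma}\label{ode}
For each $\delta>0$ there is $\varepsilon=\varepsilon(q,\delta)>0$ with the following property. Let $\mu$ be a measure of total mass at most one, $v$ a measurable function and $k_0>0$. If
\[
\int_{\{v>k\}}\Big(1-\frac kv\Big)^q\,d\mu\le\varepsilon\,\mu(\{v>k\})^{1+\delta}\quad\text{for all }k\in[k_0,2k_0],
\]
then $v\le2k_0$ holds $\mu$-almost everywhere.
\end{Lemma}

\begin{proof}
After dividing $v$ by $2k_0$ we may take $k_0=\frac12$. For $\frac12\le k\le1$ let
\[
Y(k)=\int_k^1\mu(\{v>\tau\})\,d\tau=\int_{\{v>k\}}\big(\min\{v,1\}-k\big)\,d\mu.
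\]
The last integrand is at most $1-k/v$. By H\"older's inequality and the hypothesis,
\[
Y(k)\le\varepsilon^{\frac1q}\mu(\{v>k\})^{1+\frac\delta q}=\varepsilon^{\frac1q}\big(-Y'(k)\big)^{1+\frac\delta q}
\]
for almost every $k$. Suppose that $\mu(\{v>1\})>0$. Then $Y>0$ on $[\frac12,1)$, and with $\omega=\frac\delta{q+\delta}$ we get $-(Y^\omega)'\ge\omega\varepsilon^{-1/(q+\delta)}$ almost everywhere there. For $\varepsilon=(\omega/3)^{q+\delta}$, integration gives $Y(\frac12)^\omega\ge\frac32$. This is impossible, since $Y\le1$.
\end{proof}

\section{Local boundedness results}
In this section $u$ is a weak subsolution of \eqref{eq}, $0<r<1$ and $\Q=\Q_r(x_0,t_0)\Subset\Om_T$. We abbreviate
\[
\T=\mathrm{Tail}_\infty\big(u_+;x_0,\tfrac r2,(t_0-r^p,t_0+r^p)\big).
\]
The only cutoff function needed is
\[
\eta(x,t)=\Big(\min\Big\{1,\ 2-\frac{2|x-x_0|}r,\ 2-\frac{2|t-t_0|}{r^p}\Big\}\Big)_+.
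\]
It is positive exactly in $\Q$ and equals one in $\Q_{r/2}(x_0,t_0)$. Given a real number $j<q$, set
\begin{equation}\label{v}
\beta=\max\Big\{p,\frac N{p-1},\frac{pq}{q-j}\Big\},\qquad v=\eta^\beta u,\qquad A_k=\{v>k\}\subset\Q\quad(k>0).
\end{equation}
Thus $u>k$ in $A_k$ and $v=u$ in $\Q_{r/2}(x_0,t_0)$. Both theorems come from inserting Lemma \ref{energy} below into Lemma \ref{ode}.

\begin{Theorem}[\textbf{Local boundedness}]\label{thm1}
Let $p>\frac{2N}{N+2}$. Assume \eqref{g} with $\max\{p,2\}\le l<q$ and $h\in L^\nu_\loc(\Om_T)$ for some $\nu>\frac{N+p}p$. Then
\[
\esssup_{\Q_{r/2}(x_0,t_0)}u\le C\max\bigg\{\bigg(\fint_\Q u_+^l\,dx\,dt\bigg)^\sigma,1\bigg\}+\T,\qquad\sigma=\frac p{N(q-l)},
\]
where $C$ depends only on the data, $l$, $\alpha$, $\nu$ and an upper bound for $\|h\|_{L^\nu(\Q)}$.
\end{Theorem}

The statement of \cite[Theorem 3.1]{GK} is the special case $\nu=\gamma l'$ with $\gamma>\frac{N+p}p$.

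\begin{proof}
Take $j=l$ in \eqref{v}. With $C_0\ge1$ to be chosen, let
\[
M=\max\bigg\{\fint_\Q u_+^l\,dx\,dt,1\bigg\},\qquad d\mu=\frac{u_+^l\chi_\Q}{M|\Q|}\,dx\,dt,\qquad k_0=C_0M^\sigma+\frac\T2.
\]
The measure $\mu$ has mass at most one. Since $N\ge2$, we have $\nu>1+\frac Np\ge\min\{2,p'\}\ge l'$, that is, $\nu'<l$. Let $k\ge k_0$. In $A_k$ we have $u>1$, so $u^2$, $u^p$ and $u^{\nu'}$ are at most $u^l$ there. By \eqref{g} and H\"older's inequality,
\begin{align*}
\fint_\Q\big(u^2+u^p+r^p|g|u\big)\chi_{A_k}\,dx\,dt
&\le(2+\alpha)M\mu(A_k)+Cr^{p-\frac{N+p}\nu}\|h\|_{L^\nu(\Q)}\big(M\mu(A_k)\big)^{\frac1{\nu'}}\\
&\le CM\mu(A_k)^{\frac1{\nu'}}.
\end{align*}
Lemma \ref{energy} therefore gives
\[
\int_{A_k}\Big(1-\frac kv\Big)^qd\mu\le CM^{\frac pN}k^{l-q}\mu(A_k)^{\frac\xi{\nu'}}\le CC_0^{\,l-q}\mu(A_k)^{\frac\xi{\nu'}}.
\]
The condition $\nu>\frac{N+p}p$ says precisely that $\xi/\nu'>1$. For $C_0$ large, Lemma \ref{ode} yields $\mu(A_{2k_0})=0$, and hence $|A_{2k_0}|=0$. Thus $u\le2k_0=2C_0M^\sigma+\T$ almost everywhere in $\Q_{r/2}(x_0,t_0)$.
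\end{proof}

The second theorem allows every $p>1$, provided that $u_+$ is sufficiently integrable.

\begin{Theorem}[\textbf{Local boundedness}]\label{thm2}
Assume \eqref{g} with $h\in L^\infty_\loc(\Om_T)$, and put $n=\max\{2,p,l\}$. Suppose that $u_+\in L^m_\loc(\Om_T)$, where $n\le m<\infty$ and
\[
\lambda=p(m+N+2)-(N+p)n>0.
\]
Then, with $M=\fint_\Q u_+^m\,dx\,dt$,
\[
\esssup_{\Q_{r/2}(x_0,t_0)}u\le C\max\Big\{M^{\frac1{m+N+2}},M^{\frac p\lambda}\Big\}+\T,
\]
where $C$ depends only on the data, $l$, $\alpha$, $m$ and an upper bound for $\|h\|_{L^\infty(\Q)}$.
\end{Theorem}

\begin{proof}
We may assume $M>0$. The number $j=m-(m-n)/\theta$ tends to $q-\lambda/N$ as $\theta\to1/\xi$. Hence we can fix $\theta\in(1/\xi,1)$ such that $j<q$, and we use this $j$ in \eqref{v}. Note that $j\le m$ and $n=\theta j+(1-\theta)m$. Let
\[
k_0=C_0\max\Big\{M^{\frac1{m+N+2}},M^{\frac p\lambda}\Big\}+\frac\T2,\qquad d\mu=\frac{k_0^{m-j}u^j\chi_{A_{k_0}}}{M|\Q|}\,dx\,dt.
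\]
Since $u>k_0$ in $A_{k_0}$, the mass of $\mu$ is at most one. Let $k\ge k_0$. In $A_k$ we have
\[
u^2+u^p+r^p|g|u\le C(1+u^n)\le C(k_0^{-n}+1)u^n,
\]
and by H\"older's inequality
\[
\fint_\Q u^n\chi_{A_k}\,dx\,dt\le\bigg(\fint_\Q u^j\chi_{A_k}\,dx\,dt\bigg)^\theta M^{1-\theta}=k_0^{n-m}M\mu(A_k)^\theta.
\]
Lemma \ref{energy} now gives
\begin{align*}
\int_{A_k}\Big(1-\frac kv\Big)^qd\mu&\le CM^{\frac pN}k_0^{m-q}\big(k_0^{-m}+k_0^{n-m}\big)^\xi\mu(A_k)^{\theta\xi}\\
&\le CM^{\frac pN}\Big(k_0^{-\frac{p(m+N+2)}N}+k_0^{-\frac\lambda N}\Big)\mu(A_k)^{\theta\xi}
\le C\Big(C_0^{-\frac{p(m+N+2)}N}+C_0^{-\frac\lambda N}\Big)\mu(A_k)^{\theta\xi}.
\end{align*}
As $\theta\xi>1$, Lemma \ref{ode} applies for $C_0$ large and shows that $|A_{2k_0}|=0$.
\end{proof}

\begin{Remark}
In \cite[Theorem 3.2]{GK} one has $p\le\frac{2N}{N+2}$, $l\le2$ and $m>\frac{N(2-p)}p\ge2$. Then $n=2$ and $\lambda=pm-N(2-p)>0$. The exponents there are written in terms of $\mu_m=\frac{N(m-q)}{N+p}$, and they coincide with ours, because
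\[
(N+p)(m-\mu_m)=p(m+N+2)\quad\text{and}\quad(N+p)(m-2-\mu_m)=\lambda.
\]
So Theorem \ref{thm2} contains that result, without the hypothesis of approximation by bounded subsolutions.
\end{Remark}

\subsection{Preliminaries}
It remains to prove the estimate used above.

\begin{Lemma}[\textbf{Energy estimate}]\label{energy}
Let $j<q$, and let $v$ and $A_k$ be given by \eqref{v}. For every $k>0$ with $k\ge\T/2$,
\begin{equation}\label{level}
k^{q-j}\fint_\Q\Big(1-\frac kv\Big)^qu^j\chi_{A_k}\,dx\,dt\le C\bigg(\fint_\Q\big(u^2+u^p+r^p|g|u\big)\chi_{A_k}\,dx\,dt\bigg)^\xi,
\end{equation}
where $g=g(x,t,u)$ and $C$ depends only on the data and $j$.
\end{Lemma}

\begin{proof}
Translate $(x_0,t_0)$ to the origin. For $a\in\R$ and $0\le z\le1$ let
\[
\Phi(a,z)=z^p(a-kz^{-\beta})_+\quad\text{and}\quad\Psi(a,z)=\tfrac12z^p(a-kz^{-\beta})_+^2,
\]
with the value zero at $z=0$. Both functions vanish unless $z^\beta a>k$. Where $z^\beta a>k$, differentiation and $\beta\ge p$ give
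\begin{equation}\label{der}
0\le\partial_z\Phi\le\beta z^{p-1}a\quad\text{and}\quad0\le\partial_z\Psi\le\beta a^2.
\end{equation}
In particular, $\Phi$ is nondecreasing in each variable. The function $\Psi$ is $C^1$ and convex in $a$, with $\partial_a\Psi=\Phi$. We shall test with
\[
w=\Phi(u,\eta)=\eta^{p-\beta}(v-k)_+.
\]
Since $|\nabla\eta|\le2/r$, the chain rule and \eqref{der} show that in $\Q$
\begin{equation}\label{grad}
0\le w\le\eta u\chi_{A_k}\quad\text{and}\quad\big|\nabla w-\eta^p\chi_{A_k}\nabla u\big|\le\frac{2\beta}r\eta^{p-1}u\chi_{A_k}.
\end{equation}
Hence $w\in L^p(-r^p,r^p;W^{1,p}_0(B_r))\cap L^2(\Q)\cap L^l(\Q)$.

\smallskip\noindent
\textbf{Estimate of the time term:} Fix $\tau\in(-r^p,r^p)$. For small $\epsilon>0$, the Steklov average $\phi_\epsilon(t)=\fint_t^{t+\epsilon}w(t')\chi_{\{t'<\tau\}}\,dt'$ is admissible in \eqref{weak}. By Remark \ref{cont}, $\mathcal E(\phi_\epsilon)\to\mathcal E(w\chi_{\{t<\tau\}})$ as $\epsilon\to0$. Convexity gives
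\[
\big(u(t)-u(t-\epsilon)\big)w(t)\ge\Psi\big(u(t),\eta(t)\big)-\Psi\big(u(t-\epsilon),\eta(t)\big).
\]
Shifting the time variable, we obtain
\begin{align*}
&-\iint u\,\partial_t\phi_\epsilon\,dx\,dt=\int_{-r^p}^\tau\int_{B_r}\frac{u(t)-u(t-\epsilon)}\epsilon\,w(t)\,dx\,dt\\
&\qquad\ge\fint_{\tau-\epsilon}^\tau\int_{B_r}\Psi(u,\eta)\,dx\,dt-\int_{-r^p-\epsilon}^{\tau-\epsilon}\int_{B_r}\frac{\Psi(u(t),\eta(t+\epsilon))-\Psi(u(t),\eta(t))}\epsilon\,dx\,dt.
\end{align*}
By \eqref{der} and $|\partial_t\eta|\le2r^{-p}$, the last quotient is dominated by $2\beta r^{-p}u^2$, and its limit is at most $2\beta r^{-p}u^2\chi_{A_k}$. Since $w^2\le2\Psi(u,\eta)$, we conclude from \eqref{weak} that, for almost every $\tau$,
\begin{equation}\label{time}
\frac12\int_{B_r}w(x,\tau)^2\,dx+\mathcal E\big(w\chi_{\{t<\tau\}}\big)\le Cr^{-p}\iint_{A_k}u^2\,dx\,dt.
\end{equation}

\smallskip\noindent
\textbf{Estimate of the local terms:} By \eqref{B}, \eqref{grad} and Young's inequality,
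\begin{equation}\label{local}
\mathcal B\cdot\nabla w-gw\ge\Big(\frac{C_2}2\eta^p|\nabla u|^p-Cr^{-p}u^p-|g|u\Big)\chi_{A_k}\ge\frac1C|\nabla w|^p-\big(Cr^{-p}u^p+|g|u\big)\chi_{A_k}.
\end{equation}

\smallskip\noindent
\textbf{Estimate of the nonlocal term:} We fix a time and omit it from the notation. The claim is that, for almost every time,
\begin{equation}\label{nonlocal}
\int_{\R^N}\int_{\R^N}\mathcal A\big(x,y,u(x),u(y)\big)\big(w(x)-w(y)\big)K(x,y)\,dx\,dy\ge-Cr^{-p}\int_{B_r}u^p\chi_{A_k}\,dx.
\end{equation}
By \eqref{A} and \eqref{K}, the integrand is negative only if, possibly after interchanging $x$ and $y$,
\[
w(x)>w(y)\quad\text{and}\quad u(x)<u(y).
\]
Consider such a pair. Then $v(x)>k$, and $\eta(y)<\eta(x)$ because $\Phi$ is monotone. Moreover $v(y)<v(x)$, for otherwise $w=\eta^{p-\beta}(v-k)_+$ would give $w(y)\ge w(x)$. With $\rho=\eta(y)/\eta(x)\in[0,1)$ this reads $\rho^\beta u(y)<u(x)$. Using also \eqref{der}, we find
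\begin{align*}
u(y)-u(x)&\le(1-\rho^\beta)u(y)\le\beta(1-\rho)u(y),\\
w(x)-w(y)&\le\Phi\big(u(x),\eta(x)\big)-\Phi\big(u(x),\eta(y)\big)\le\beta(1-\rho)\eta(x)^pu(x).
\end{align*}
The integrand in \eqref{nonlocal} is therefore at least $-Cu(x)D(x,y)$, where
\[
D(x,y)=u(y)^{p-1}\frac{(\eta(x)-\eta(y))^p}{|x-y|^{N+ps}}.
\]
It suffices to show that, for fixed $x$, the integral of $D$ over these $y$ is at most $Cr^{-p}u(x)^{p-1}$.

If $\rho\ge\frac12$, then $u(y)\le2^\beta u(x)$. Such $y$ contribute at most
\[
Cu(x)^{p-1}\int_{\R^N}\frac{\min\{1,|x-y|/r\}^p}{|x-y|^{N+ps}}\,dy=Cr^{-ps}u(x)^{p-1}\le Cr^{-p}u(x)^{p-1}.
\]
If $\rho<\frac12$, then $\eta(x)\le2(\eta(x)-\eta(y))\le4|x-y|/r$, so that $|y|\le r+|x-y|\le5|x-y|/\eta(x)$. Also $|y|>\frac r2$, because at each time $\eta$ takes its largest value throughout $\overline B_{r/2}$. Such $y$ contribute at most
\[
C\eta(x)^{p-N-ps}\int_{\R^N\setminus B_{r/2}}\frac{u_+(y)^{p-1}}{|y|^{N+ps}}\,dy\le Cr^{-p}\eta(x)^{-N}\T^{p-1}\le Cr^{-p}\big(k\eta(x)^{-\beta}\big)^{p-1}\le Cr^{-p}u(x)^{p-1}.
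\]
Here we used $\T\le2k$, $\beta(p-1)\ge N$ and $v(x)>k$. This proves \eqref{nonlocal}.

\smallskip\noindent
\textbf{Conclusion:} Let $F$ be the average on the right-hand side of \eqref{level}. Inserting \eqref{local} and \eqref{nonlocal} in \eqref{time} and varying $\tau$, we get
\[
\esssup_{|t|<r^p}\int_{B_r}w^2\,dx+\iint_\Q|\nabla w|^p\,dx\,dt\le Cr^NF.
\]
Since $N\xi=N+p$, Lemma \ref{sob} gives $\fint_\Q w^q\,dx\,dt\le CF^\xi$. Finally, $\beta(q-j)\ge pq$ implies that in $A_k$
\[
w^q=\eta^{pq}u^{q-j}\Big(1-\frac kv\Big)^qu^j\ge v^{q-j}\Big(1-\frac kv\Big)^qu^j\ge k^{q-j}\Big(1-\frac kv\Big)^qu^j,
\]
and \eqref{level} follows.
\end{proof}

\section{Semicontinuity of subsolutions and supersolutions}
For $(x,t)\in\Om_T$ let
\[
u^*(x,t)=\lim_{r\to0}\esssup_{\Q_r(x,t)}u\quad\text{and}\quad u_*=-(-u)^*.
\]
These functions are upper and lower semicontinuous, respectively. We call $(x,t)$ a Lebesgue point of $u$ if the average of $|u-u(x,t)|$ over $\Q_r(x,t)$ tends to zero as $r\to0$. Almost every point has this property. The result below is proved in \cite{GK} by means of separate De Giorgi lemmas. We instead read it off from the sup estimate, as Kuusi \cite{Kuu} did for local equations.

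\begin{Theorem}[\textbf{Semicontinuity}]
Let $g\equiv0$. If $u$ is a weak subsolution of \eqref{eq} which is essentially bounded above in $\R^N\times(0,T)$, then $u=u^*$ at each Lebesgue point in $\Om_T$. If $u$ is a weak supersolution which is essentially bounded below in $\R^N\times(0,T)$, then $u=u_*$ at each Lebesgue point in $\Om_T$.
\end{Theorem}

\begin{proof}
The conditions \eqref{A}--\eqref{B} are preserved when we change the sign of $u$ or add a constant to it. So it is enough to consider a subsolution and a Lebesgue point with $u(x_0,t_0)=0$. Let $u\le L$ almost everywhere, with $L>0$. Apply Theorem \ref{thm2} with $l=2$ and a fixed large $m$. The constant does not depend on $r$, and as $r\to0$,
\[
M\le L^{m-1}\fint_{\Q_r(x_0,t_0)}|u|\,dx\,dt\to0\quad\text{and}\quad\T^{p-1}\le CL^{p-1}r^{p-ps}\to0.
\]
Hence $u^*(x_0,t_0)\le0$. The opposite inequality holds because the averages of $u$ over $\Q_r(x_0,t_0)$ tend to zero.
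\end{proof}

\end{document}
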